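\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}
\title{Lattices as Veech groups of surfaces with few singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanderson proved that $\SL(2,\Z)$ is not the Veech group of any translation surface of genus $g\ge2$ with one singularity. We extend this to every lattice with one cusp: if such a lattice lies in the Veech group of a surface in $\HH(2g-2)$, then $2g-1$ divides an explicit integer depending only on the lattice. The bound is attained by infinitely many lattices. It implies that a one-cusped lattice occurs only finitely often in the union of all minimal strata. We also show that the least number of singularities of a surface of genus at least two with Veech group $\SL(2,\Z)$ is three. Finally, for an arbitrary lattice, we find all realizations in $\HH(2g-2)$ when $2g-1$ is a power of a prime outside an explicit finite set.
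\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed translation surface of genus $g\ge 2$. The derivatives of its orientation-preserving affine automorphisms form the \emph{Veech group} $\SL(X)\le\SL(2,\R)$, with projective image $\PSL(X)$. It is a long-standing problem to decide which groups arise in this way \cite{HMSZ}. Here we ask in which strata a given lattice can arise.

Smillie and Weiss \cite{SmW} proved that, in each fixed genus, a lattice lies in the Veech groups of only finitely many surfaces up to affine equivalence. The lattice does not bound the genus, since affine maps lift to characteristic covers. Such covers, however, have many singularities, which leaves the question of what happens when singularities are few. Sanderson \cite[Section 6]{Sa} showed that $\SL(2,\Z)$ is not a Veech group in any minimal stratum $\HH(2g-2)$ with $g\ge2$. He left other lattices and other strata untreated.

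Suppose that the quotient of the hyperbolic plane by a lattice $\Gamma\le\PSL(2,\R)$ has genus $h$, cone points of orders $m_1,\dots,m_s$, and $c$ cusps. Define positive integers
\[
M(\Gamma)=\operatorname{lcm}(m_1,\dots,m_s),\qquad
N(\Gamma)=M(\Gamma)\Bigl(2h-2+c+\sum_{i=1}^s\bigl(1-\tfrac1{m_i}\bigr)\Bigr),
\]
with $M(\Gamma)=1$ when $s=0$.

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice with one cusp. If $X\in\HH(2g-2)$ and $\Gamma\le\PSL(X)$, then $2g-1$ divides $N(\Gamma)$ and is coprime to $M(\Gamma)$. Consequently, in all genera together, there are only finitely many such $X$ up to affine equivalence.
\end{theorem}

The modular group has $N=1$, so this contains Sanderson's theorem. For coprime $m,n\ge2$, the triangle group $\Delta(m,n,\infty)$ has $N=mn-m-n$. The Veech--Ward--Bouw--M\"oller surface with this Veech group has one singularity and genus $(m-1)(n-1)/2$, provided $\{m,n\}\neq\{2,3\}$ \cite{BM,Ho}. Thus $2g-1=N(\Gamma)$ for all of these surfaces. The hypothesis on cusps cannot be dropped: the two-cusped group $\Gamma_1(2)$ occurs in every minimal stratum, by Lemma \ref{affine} below.

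\subsection{Origamis}
An \emph{origami} is a translation surface assembled from finitely many unit squares. It is recorded by the two permutations that send a square to its right and upper neighbors. It is \emph{reduced} if the holonomy vectors of its saddle connections generate $\Z^2$. In that case its Veech group is its stabilizer under the action of $\SL(2,\Z)$.

Shrestha and Wang \cite{ShW} studied reduced origamis with Veech group $\SL(2,\Z)$ under the name \emph{symmetry tori}. There are none in genus two (see \cite{ShW}) and none in the minimal strata of higher genus \cite{Sa}. Both facts are cases of the following result.

\begin{theorem}\label{three}
If $X$ has genus at least two and $\SL(2,\Z)\le\SL(X)$, then $X$ has three zeros of the same order.
\end{theorem}

The Ornithorynque lies in $\HH(2,2,2)$ and has Veech group $\SL(2,\Z)$ \cite{FMZ}. Hence the least possible number of zeros is exactly three.

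To treat lattices with several cusps, we need a family of examples. Let $\ell\geq 3$, and suppose that $m$ and $m-1$ are units modulo $\ell$. Let $O(\ell,m)$ be the origami with squares indexed by $\Z/\ell$, horizontal permutation $x\mapsto x+1$, and vertical permutation $x\mapsto mx$. We will see that it has a single zero, of angle $2\pi\ell$, and that its Veech group is conjugate to $\Gamma_1(d)$, where $d$ is the multiplicative order of $m$.

\begin{theorem}\label{primepower}
Let $\Gamma$ be any lattice, and let $2g-1$ be a power of a prime $p$ that does not divide $N(\Gamma)$. If $X\in\HH(2g-2)$ and $\Gamma\le\PSL(X)$, then $X$ is affinely equivalent to some $O(2g-1,m)$.
\end{theorem}

\begin{corollary}\label{orbits}
Let $2g-1$ be a power of a prime $p$. Every $\SL(2,\Z)$-orbit of reduced origamis in $\HH(2g-2)$ either contains some $O(2g-1,m)$ or has cardinality divisible by $p$.
\end{corollary}

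The proofs have two ingredients. The first is a congruence that compares a cone angle with an Euler number and with the rotations that parabolic elements induce at the cone point. This is a topological form of an idea of W.~Chen \cite{Ch}, who obtained congruences for degrees of Hurwitz spaces of covers of elliptic curves by taking a root of a line bundle at a ramification point. The second ingredient, Lemma \ref{extend}, says that a rotation which occurs in every periodic direction comes from an isometry of the surface. When there is only one cusp, this removes the parabolic term from the congruence.

These results do not solve the realization problem for arbitrary lattices in minimal strata. In particular, we do not know the answer to the following question.

\begin{question}
Does every non-arithmetic lattice lie in the Veech groups of only finitely many primitive surfaces in $\bigcup_g\HH(2g-2)$, up to affine equivalence?
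\end{question}

\subsection{Outline}
Section 2 collects background. Section 3 describes the action of affine maps on the rays at a zero and proves the congruence. Section 4 contains the extension lemma and the proofs of Theorems \ref{main} and \ref{three}. Section 5 proves Theorem \ref{primepower} and Corollary \ref{orbits}.

\section{Preliminaries}

Throughout, $X$ is a closed connected translation surface of genus at least two, and $\Sigma$ is its set of zeros. A zero $z$ of order $\ell_z-1$ has cone angle $2\pi\ell_z$. We write $\Aff(X)$ for the group of orientation-preserving affine automorphisms and $Df$ for the derivative of $f$. A \emph{translation} is an element with derivative $I$, and the translations form a finite group. Two surfaces are \emph{affinely equivalent} if they lie in the same $\mathrm{GL}^+(2,\R)$-orbit. A \emph{direction} is a point of $\R P^1=\R/\pi\Z$.

We use the following standard results.
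\begin{enumerate}
\item[(F1)] The surface $X$ has a triangulation with vertex set $\Sigma$ whose edges are saddle connections \cite{MS}.
\item[(F2)] The group $\PSL(X)$ is discrete. If it is a lattice, then a direction contains a saddle connection if and only if it is fixed by a parabolic element. In such a direction all separatrices are saddle connections, and they cut $X$ into cylinders \cite{V}.
\item[(F3)] For fixed $g$ and $T$, there are finitely many affine equivalence classes of genus $g$ translation surfaces whose Veech group is a lattice of covolume at most $T$ \cite{SmW}.
\end{enumerate}
A lattice $\Gamma\le\PSL(X)$ has finite index in $\PSL(X)$, so the two groups have the same parabolic fixed points. By (F2), the cusps of $\Gamma$ therefore correspond to the $\Gamma$-orbits of saddle connection directions.

\begin{lemma}\label{notrans}
A non-trivial translation fixes no point outside $\Sigma$. If $X$ has only one zero, then it has no non-trivial translations.
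\end{lemma}

\begin{proof}
A translation that fixes a regular point is the identity near that point, and hence everywhere.

Suppose that $\Sigma=\{z\}$ and that $\tau$ is a non-trivial translation. Then $\tau$ fixes $z$, and $X\to X/\langle\tau\rangle$ is a cyclic cover branched over exactly one point. A small loop around that point is a product of commutators in the punctured quotient. Its monodromy in an abelian group is therefore trivial, a contradiction.
\end{proof}

We also need the Euler class of a lattice. The universal cover $\widetilde G$ of $\PSL(2,\R)$ acts on $\R$, lifting the action on $\R/\pi\Z$. Its center is generated by $t\colon x\mapsto x+\pi$. A lattice $\Gamma$ as in the Introduction has standard generators $a_i,b_i,x_i,p_j$, with relations
\[
x_i^{m_i}=1,\qquad \prod_{i=1}^h[a_i,b_i]\prod_{i=1}^s x_i\prod_{j=1}^c p_j=1,
\]
where the $p_j$ generate the stabilizers of representatives of the cusps. For a suitable choice of orientation, each $x_i$ has a lift $\tilde x_i$ with $\tilde x_i^{m_i}=t$, and
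\begin{equation}\label{euler}
\prod_{i=1}^h[\tilde a_i,\tilde b_i]\prod_{i=1}^s\tilde x_i\prod_{j=1}^c\tilde p_j=t^{\,2h-2+s+c}.
\end{equation}
Here $\tilde a_i,\tilde b_i$ are arbitrary lifts, and $\tilde p_j$ is the lift that has fixed points in $\R$.

Equation \eqref{euler} is the usual relation in the fundamental group of the unit tangent bundle $\Gamma\backslash\PSL(2,\R)$; compare \cite{Mi} for triangle groups. To obtain it, remove round neighborhoods of the cone points and cusps. The boundary curves, framed by their tangent vectors, represent the $\tilde x_i$ and the $\tilde p_j$. By the Poincar\'e--Hopf theorem, the obstruction to extending this framing is the Euler characteristic $2-2h-s-c$ of the remaining surface.

\section{Cusps as rotations}

For $z\in\Sigma$, let $C_z$ be the circle of germs of straight rays issuing from $z$. We identify $C_z$ with $\R/2\pi\ell_z\Z$ so that the germ with coordinate $x$ points along $(\cos x,\sin x)$. The map $C_z\to\R P^1$ is a covering of degree $2\ell_z$. Its deck group is generated by the rotation
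\[
r_z\colon x\mapsto x+\pi .
\]

Let $\Aff_0(X)$ be the group of affine automorphisms that fix every zero. An element $f\in\Aff_0(X)$ acts on $C_z$ by an orientation-preserving homeomorphism covering the action of $Df$ on $\R P^1$. In particular, \emph{$f$ commutes with $r_z$}. If $Df$ fixes a direction $\theta$, then $f$ permutes the germs in $C_z$ of direction $\theta$. These germs form a single $r_z$-orbit, so $f$ acts on them as a power of $r_z$.

Put
\[
Z=\{f\in\Aff_0(X): Df=\pm I\}.
\]
An element of $Z$ acts on all of $C_z$ as a power of $r_z$. This action is faithful, because an isometry that fixes every germ at $z$ is the identity. Hence $|Z|$ divides $2\ell_z$, and $C_z/Z$ is a cover of $\R P^1$ of degree $2\ell_z/|Z|$. The image of $\Aff_0(X)$ in $\PSL(2,\R)$ is $\Aff_0(X)/Z$, and it acts on this cover.

The next proposition constrains any action of this kind.

\begin{proposition}\label{congruence}
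Suppose that a lattice $\Gamma$ acts on $\R/n\pi\Z$ by homeomorphisms covering its action on $\R/\pi\Z$. Define $k_j\in\Z/n$ by requiring that $p_j$ act on the fiber over its fixed point as $x\mapsto x+k_j\pi$. Then $n$ is coprime to $M(\Gamma)$, and
\[
N(\Gamma)+M(\Gamma)\sum_{j=1}^c k_j\equiv0\pmod n .
\]
\end{proposition}

\begin{proof}
Two lifts of a homeomorphism of $\R/\pi\Z$ differ by a deck transformation. The action is therefore a homomorphism $\Gamma\to\widetilde G/\langle t^n\rangle$ lifting the inclusion of $\Gamma$ in $\PSL(2,\R)$. It sends $p_j$ to $\tilde p_jt^{k_j}$, and it sends $x_i$ to $\tilde x_it^{u_i}$ for some $u_i\in\Z/n$.

The relation $x_i^{m_i}=1$ gives
\[
1+m_iu_i\equiv0\pmod n,
\]
so each $m_i$ is coprime to $n$. Commutators do not depend on the choice of lifts, so \eqref{euler} gives
\[
2h-2+s+c+\sum_i u_i+\sum_j k_j\equiv0\pmod n .
\]
Multiply by $M=M(\Gamma)$ and substitute $Mu_i\equiv-M/m_i$.
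\end{proof}

\section{The main argument}

\subsection{Extending a rotation}
We identify an oriented saddle connection $\sigma$ with its initial germ, and we write $\bar\sigma$ for its reverse.

\begin{lemma}\label{extend}
Let $\rho$ be a map of $\bigsqcup_{z\in\Sigma}C_z$ that acts on each $C_z$ as a power of $r_z$. Suppose that for every saddle connection direction $\theta$, some $f_\theta\in\Aff_0(X)$ agrees with $\rho$ on all germs of direction $\theta$. Then $\rho$ is induced by an element of $Z$.
\end{lemma}

\begin{proof}
The map $f_\theta$ preserves the direction $\theta$ and multiplies all lengths in that direction by one factor. It permutes the finite non-empty set of saddle connections of direction $\theta$, so the factor is $1$. Letting $\theta$ vary, we obtain two properties of $\rho$.
\begin{enumerate}
\item[(a)] It permutes the oriented saddle connections and preserves their lengths. Hence, for every germ $u$, the separatrices starting with $u$ and with $\rho u$ have the same length, finite or infinite.
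\item[(b)] It commutes with reversal: $\rho\bar\sigma=\overline{\rho\sigma}$.
\end{enumerate}

Choose a triangulation as in (F1). Let $T$ be one of its triangles, regarded as a Euclidean triangle with corners $O,P,Q$. Let $\sigma_1,\sigma_2,\sigma_3$ be its oriented sides from $O$ to $P$, from $P$ to $Q$, and from $O$ to $Q$.

Each point of $T$ is reached from $O$ by following some germ $u$ for some distance $d$. Define $F_T\colon T\to X$ by sending that point to the point reached by following $\rho u$ for distance $d$. By (a), this is well defined, and only the three corners are sent into $\Sigma$. Since $\rho$ is a rotation through a multiple of $\pi$, the map $F_T$ is a local isometry away from the corners, with derivative $\pm I$.

We claim that $F_T$ carries each side $\sigma_i$ onto $\rho\sigma_i$. For $\sigma_1$ and $\sigma_3$ this is the definition. By (b), the germ $\bar\sigma_1$ at $P$ is sent to $\rho\bar\sigma_1$. Both $F_T$ and $\rho$ preserve oriented angles, so they agree on every germ in the corner of $T$ at $P$. In particular, $F_T$ sends $\sigma_2$ to $\rho\sigma_2$, which proves the claim. The same reasoning shows that $F_T$ agrees with $\rho$ on the germs in the corner at $Q$.

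By the claim and (b), the maps $F_T$ agree along common edges. They therefore define a continuous map $F\colon X\to X$ that fixes every zero and induces $\rho$ on the circles $C_z$. The derivatives on adjacent triangles are $\pm I$ and agree along the common edge, so they are equal. Thus $F$ is a local isometry of $X\setminus\Sigma$ with constant derivative $\pm I$.

Since $F^{-1}(\Sigma)=\Sigma$, this local isometry is proper, and so it is a covering of $X\setminus\Sigma$. Comparing areas shows that its degree is one. Hence $F\in Z$.
\end{proof}

\subsection{Lattices with one cusp}
The following proposition holds in every stratum.

\begin{proposition}\label{onecusp}
Suppose that the image of $\Aff_0(X)$ in $\PSL(2,\R)$ contains a lattice $\Gamma$ with one cusp. Then, for every zero $z$, the integer $2\ell_z/|Z|$ divides $N(\Gamma)$ and is coprime to $M(\Gamma)$.
\end{proposition}

\begin{proof}
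Let $\theta_0$ be the direction fixed by $p_1$, and choose $f\in\Aff_0(X)$ with projective derivative $p_1$. At each zero $z$, the map $f$ acts on the germs of direction $\theta_0$ as some power $r_z^{e_z}$. Let $\rho$ act on the whole of $C_z$ as $r_z^{e_z}$.

Let $\theta$ be any saddle connection direction. Since $\Gamma$ has one cusp, there is $\phi\in\Aff_0(X)$ with $D\phi(\theta_0)=\theta$. The map $\phi$ commutes with every $r_z$, and hence with $\rho$. For a germ $u$ of direction $\theta$, we therefore have
\[
\phi f\phi^{-1}(u)=\phi\rho\phi^{-1}(u)=\rho(u).
\]
By Lemma \ref{extend}, $\rho$ is induced by an element of $Z$.

It follows that $p_1$ acts trivially on the fiber of $C_z/Z$ over $\theta_0$. Now apply Proposition \ref{congruence} to the action of $\Gamma$ on $C_z/Z$, with $n=2\ell_z/|Z|$ and $k_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is one zero $z$, so $\Aff_0(X)=\Aff(X)$ and $\ell_z=2g-1$. By Lemma \ref{notrans}, the derivative embeds $Z$ in $\{\pm I\}$. Thus $2g-1$ divides $2\ell_z/|Z|$, and the first assertion follows from Proposition \ref{onecusp}.

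In particular, $g\le(N(\Gamma)+1)/2$. The covolume of $\PSL(X)$ is at most that of $\Gamma$, so finiteness follows from (F3).
\end{proof}

\subsection{The modular group}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that no three zeros have the same order. Affine maps preserve the orders of zeros, so the square of every affine map lies in $\Aff_0(X)$. The image of $\Aff_0(X)$ therefore contains the subgroup $\Gamma$ generated by the squares in $\PSL(2,\Z)\cong\Z/2*\Z/3$.

This subgroup has index two. Its quotient orbifold is a sphere with two cone points of order three and one cusp, so
\[
N(\Gamma)=3\bigl(-2+1+\tfrac23+\tfrac23\bigr)=1 .
\]
Proposition \ref{onecusp} gives $|Z|=2\ell_z$ for every zero $z$. All zeros thus have the same angle $2\pi\ell$, with $\ell\ge2$. By our assumption, there are at most two of them.

The group $Z$ acts on each $C_z$ as the full group $\langle r_z\rangle$. Its subgroup $K$ of translations has order $\ell$ and acts on $C_z$ as $\langle r_z^2\rangle$. By Lemma \ref{notrans}, $X$ has exactly two zeros, and $K$ acts freely away from them. The quotient $X/K$ has angle $2\pi$ at every point, so it is a flat torus $\R^2/\Lambda$. The zeros have distinct images in this torus. Let $v\ne0$ be their difference.

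The group $K$ consists of all translations that fix both zeros, so it is normal in $\Aff(X)$. Every affine map therefore descends to the torus and preserves the pair of image points. Consequently $\SL(2,\Z)$ preserves $\Lambda$, and
\[
Av=\pm v\quad\text{in }\R^2/\Lambda,\qquad\text{for all }A\in\SL(2,\Z).
\]
A lattice invariant under $\SL(2,\Z)$ is a scalar multiple of $\Z^2$, so we may rescale to have $\Lambda=\Z^2$.

Write $v=(x,y)$. The quarter turn gives $(-y,x)=\pm(x,y)$, which forces $x=y$ and $2x=0$ in $\R/\Z$. Thus $v=(\frac12,\frac12)$. But the shear $(x,y)\mapsto(x+y,y)$ sends this point to $(0,\frac12)\ne\pm v$, a contradiction.
\end{proof}

\section{Lattices with several cusps}

With several cusps, the parabolic term of Proposition \ref{congruence} need not vanish. We first describe the examples, and then show that they are the only ones under the hypotheses of Theorem \ref{primepower}.

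\subsection{The examples}
Recall that $\Gamma_1(d)$ consists of the matrices in $\SL(2,\Z)$ whose bottom row is congruent to $(0,1)$ modulo $d$.

\begin{lemma}\label{affine}
The origami $O(\ell,m)$ is reduced and has a single zero, of angle $2\pi\ell$. Its Veech group is conjugate to $\Gamma_1(d)$, where $d$ is the order of $m$ in $(\Z/\ell)^\times$.
\end{lemma}

\begin{proof}
Consider a pair of invertible affine maps of $\Z/\ell$,
\[
x\mapsto\mu x+a,\qquad x\mapsto\nu x+b .
\]
Their commutator is translation by a unit multiple of $\delta=(1-\nu)a-(1-\mu)b$. Call the pair \emph{admissible} if $\delta$ is a unit. The commutator of an admissible pair is an $\ell$-cycle, so all corners of the corresponding origami are identified to one point, of angle $2\pi\ell$. The sides of the squares are then saddle connections, and the origami is reduced. The pair defining $O(\ell,m)$ has $\delta=1-m$, so it is admissible.

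We claim that two admissible pairs are simultaneously conjugate in the symmetric group if and only if they have the same multipliers $(\mu,\nu)$. A conjugating permutation carries one commutator to the other. It therefore normalizes the translation group of $\Z/\ell$, so it is affine and preserves multipliers.

Conversely, fix $(\mu,\nu)$. Conjugation by a dilation multiplies $\delta$ by an arbitrary unit, so we may assume that both pairs have $\delta=1$. The vectors $(a,b)$ and $(1-\mu,1-\nu)$ form a basis of $(\Z/\ell)^2$. Hence any other $(a',b')$ with $\delta=1$ differs from $(a,b)$ by a multiple of $(1-\mu,1-\nu)$. Such a change is achieved by conjugating with a translation, which proves the claim.

The action of $\SL(2,\Z)$ on origamis is induced by the action of orientation-preserving automorphisms of the free group $F_2$ on pairs of permutations \cite{Sch}. These automorphisms preserve the conjugacy class of the commutator, and so they preserve admissibility. The multipliers define a homomorphism $\Z^2\to(\Z/\ell)^\times$, on which the automorphisms act by precomposition. By the claim, the Veech group is the stabilizer of this homomorphism. For $O(\ell,m)$ it is $(x,y)\mapsto m^y$, whose stabilizer is $\Gamma_1(d)$.
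\end{proof}

Taking $\ell=2g-1$ and $m=-1$ realizes $\Gamma_1(2)$ in $\HH(2g-2)$ for every $g\ge2$.

\subsection{Prime power cone angles}

\begin{proof}[Proof of Theorem \ref{primepower}]
Let $z$ be the zero, and put $\ell=2g-1$ and $r=r_z$. By Lemma \ref{notrans}, $|Z|\le2$, so $Z$ acts on $C_z$ through $\langle r^\ell\rangle$. Hence $\Gamma$ acts on $C_z/\langle r^\ell\rangle=\R/\ell\pi\Z$. Since $p\nmid N(\Gamma)$, Proposition \ref{congruence} shows that some $k_j$ is a unit modulo $\ell$.

An affine map with projective derivative $p_j$ acts on the germs in its fixed direction as $r^k$, where $k\equiv k_j\pmod\ell$. A suitable even power $f$ of this map acts on those germs as $r^2$. After rotating $X$, we may assume that the direction is horizontal.

For $i\in\Z/\ell$, let $\sigma_i$ be the rightward separatrix with initial germ $2\pi i$. By (F2), it is a saddle connection. Since $f(\sigma_i)=\sigma_{i+1}$, all the $\sigma_i$ have the same length, and there is a constant $e\in\Z/\ell$ such that $\bar\sigma_i$ has initial germ $2\pi(i+e)+\pi$.

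Follow the upper side of $\sigma_i$ to its endpoint. The next saddle connection along the boundary of the cylinder above it is $\sigma_{i+e}$. Along the lower side, the next one is $\sigma_{i+e+1}$. Thus the bottoms of the horizontal cylinders correspond to the cycles of $i\mapsto i+e$, and their tops correspond to the cycles of $i\mapsto i+e+1$. The number of cylinders is therefore
\[
\gcd(e,\ell)=\gcd(e+1,\ell).
\]
These two integers are coprime, so both equal $1$.

There is thus a single horizontal cylinder. Its bottom reads $\sigma_0,\sigma_e,\sigma_{2e},\dots$, and its top reads $\sigma_0,\sigma_{e+1},\sigma_{2(e+1)},\dots$. Apply an upper triangular matrix that gives the $\sigma_i$ length one, gives the cylinder height one, and places the upper copy of $\sigma_0$ directly above the lower copy. The cylinder becomes a row of $\ell$ unit squares. Square $x$ has bottom $\sigma_{xe}$ and top $\sigma_{x(e+1)}$, so the square above it is $mx$, where $m=(e+1)/e$. Both $m$ and $m-1=1/e$ are units, and the surface is $O(\ell,m)$.
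\end{proof}

Combining Theorem \ref{primepower} with Lemma \ref{affine} gives an exact criterion for any lattice $\Gamma$ and any odd prime $p\nmid N(\Gamma)$. Some surface in $\HH(p-1)$ has projective Veech group containing $\Gamma$ if and only if $\Gamma$ is conjugate into the projective image of $\Gamma_1(d)$ for some divisor $d>1$ of $p-1$.

\begin{proof}[Proof of Corollary \ref{orbits}]
Let $X$ be a reduced origami in $\HH(2g-2)$. Put $\Gamma=\PSL(X)$, and let $n$ be its index in $\PSL(2,\Z)$. The orbit of $X$ has cardinality $n$ or $2n$. Multiplicativity of the orbifold Euler characteristic gives $N(\Gamma)=nM(\Gamma)/6$. Since $M(\Gamma)$ divides $6$, the integer $N(\Gamma)$ divides $n$.

If $p$ does not divide the cardinality of the orbit, then Theorem \ref{primepower} gives $X=A\cdot O(2g-1,m)$ for some $m$ and some $A\in\mathrm{GL}^+(2,\R)$. Both origamis are reduced, so $A\Z^2=\Z^2$. Hence $A\in\SL(2,\Z)$.
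\end{proof}

\end{document}
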